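% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title Lagrangian complete intersections and integrable systems
\endtitle
\abstract
In every dimension $n\geq 2$ there are Lagrangian complete intersection
singularities whose ideal has no Poisson commuting generators. This answers a
question of Colin de Verdi\`ere. We give a pyramidal example, an irreducible
example, and a family depending on an arbitrary function. We also construct an
integrable system whose special fibre is reduced but not pyramidal, which
answers a question of Garay. Its space of first order Lagrangian deformations
is infinite dimensional.
\endabstract
\endtopmatter
\NoBlackBoxes
\document

\define\CO{{\Cal O}}
\define\bc{{\bold C}}
\define\fm{{\frak m}}
\define\Hom{\operatorname{Hom}}
\define\ob{\operatorname{ob}}
\define\para#1{\medpagebreak\noindent {#1}\quad}

Let $\CO$ be the ring of holomorphic germs at the origin of the symplectic
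vector space $\bc^{2n}$. A {\it Lagrangian complete intersection} is a reduced
germ $L\subset\bc^{2n}$ of dimension $n$ whose ideal $I$ has $n$ generators
$f_1,\dots,f_n$ and is closed under the Poisson bracket, so that
$$ \{f_i,f_j\}=\sum_k c_{ij}^k f_k,\qquad c_{ij}^k\in\CO. $$
Call $L$ {\it integrable} if the generators can be chosen with
$\{f_i,f_j\}=0$, that is, if $L$ is the scheme theoretic special fibre of an
integrable system. Smooth Lagrangians are integrable by the Darboux theorem.
Plane curves are integrable for trivial reasons.

Colin de Verdi\`ere \cite{CdV} asked whether every Lagrangian complete
intersection is integrable.\footnote{Garay records the question as open in
\cite{G3}. He also recalls there a variant he had proved: the singularities
which are generic for integrable systems are generic as degenerations of
Lagrangian manifolds.}

\smallskip

There is a second question about these germs. Call $L$ {\it pyramidal} if, for
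each $k$, the locus in $L$ where $df_1,\dots,df_n$ have rank $k$ has dimension
at most $k$. This is the condition P of Sevenheck and van Straten, who proved
that it makes the space of first order Lagrangian deformations finite
dimensional \cite{SvS1}. For the deformation theory of complete intersections
see also \cite{SvS2} and \cite{G1}. Garay remarks in \cite{G2} that he knows no
Lagrangian complete intersection which is not pyramidal.

\smallskip

We settle both questions. For every $n\geq2$ there are Lagrangian complete
intersections which are not integrable, even formally. One can take them to be
pyramidal, or to be irreducible. There are also integrable ones which are not
pyramidal. For these, integrability can be destroyed by an arbitrarily small
Lagrangian deformation, and the finiteness theorem of \cite{SvS1} can fail.
All of the examples have real forms. The results are collected in 3.5.

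\smallskip

The argument is in three steps.

In step 1 we attach to $L$ a vector space $\ob(L)$ of dimension at most $n$,
which vanishes exactly when $I$ has generators commuting modulo $I^2$. When $L$
is weighted homogeneous and the weights of its equations are close together,
there is no room for quadratic terms, and $\ob(L)$ is the whole obstruction. We
also show that a smooth factor does not affect integrability, so it is enough
to consider surfaces.

In step 2 we show $\ob(L)\neq0$ for two surfaces. The first is the cone over a
twisted cubic together with one of its tangent lines. The second is
irreducible. It is cut out on the hypersurface $yz=x^3$ by a first integral of
the characteristic foliation.

In step 3 we take the union of six Lagrangian sheets through a common curve,
whose slopes move by Loewner's differential equation. This is a complete
intersection for every driving function, and it is never pyramidal. We
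determine when it is integrable. For given initial slopes at most one driving
function is allowed, and for symmetric slopes this one does give an integrable
system.

\medskip

Section 0 is background from \cite{SvS1}. The three steps occupy
\S\S1, 2 and 3.

\head Conventions \endhead

We write $\fm$ for the maximal ideal of $\CO$. Section 0, \S1 and the proofs of
non-integrability hold word for word with formal power series in place of
$\CO$.

On $\bc^4$ we use coordinates $x,y,s,z$, the symplectic form
$d(y\,dx+z\,ds)$, and the bracket
$$ \{u,v\}=u_yv_x-u_xv_y+u_zv_s-u_sv_z. $$
We put $X_u=\{u,\cdot\,\}$. A prime denotes $d/ds$.

A complete intersection is Cohen--Macaulay, so it is reduced as soon as it is
generically reduced. We use this without comment.

\head 0. Lagrangian deformations \endhead

\para{0.1} Let $L$ be a Lagrangian complete intersection with ideal $I$, and
put $\CO_L=\CO/I$. The modules $I/I^2$ and $N=\Hom(I/I^2,\CO_L)$ are free of
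rank $n$ over $\CO_L$. As $\{I,I\}\subset I$, the bracket of an element of $I$
with an element of $\CO_L$ is defined. For $\epsilon\in N$ and $u,v\in I$ put
$$ \delta\epsilon(u,v)=\{u,\epsilon(v)\}+\{\epsilon(u),v\}-\epsilon(\{u,v\})
\in\CO_L. $$
By the Leibniz rule this is $\CO$-bilinear and alternating in $u,v$. So its
vanishing can be tested on generators.

If $\delta\epsilon=0$ we call $\epsilon$ a {\it cocycle}. The cocycles form a
$\bc$-subspace $Z\subset N$, and are the first order Lagrangian deformations of
$L$. Those of the form $u\mapsto\{H,u\}$, with $H\in\CO$, are the
{\it coboundaries}. Write $H^1(L)$ for the quotient of $Z$ by the coboundaries.
This is the stalk at the origin of the sheaf $\Cal L\Cal T^1_L$ of \cite{SvS1}.

\para{0.2} Suppose $n=2$, $I=(f,g)$ and $\{f,g\}=Uf+Vg$. An element of $N$ is a
pair $(\phi,\psi)=(\epsilon(f),\epsilon(g))$. It is a cocycle if and only if
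$$ \{f,\psi\}+\{\phi,g\}\equiv U\phi+V\psi \pmod I. \tag 1 $$

\head 1. The obstruction \endhead

\para{1.1} Define $\ob(L)=N/(\fm N+Z)$. Thus $\ob(L)=0$ means that the vector
$$ (\epsilon(f_1)(0),\dots,\epsilon(f_n)(0)) $$
takes every value in $\bc^n$ as $\epsilon$ runs over the cocycles.

\proclaim{Lemma} Let $F_1,\dots,F_n$ generate $I$, and let
$\epsilon_1,\dots,\epsilon_n$ be the dual basis of $N$. Then all the brackets
$\{F_i,F_j\}$ lie in $I^2$ if and only if all the $\epsilon_k$ are cocycles.

Such generators exist if and only if $\ob(L)=0$. In particular, if $L$ is
integrable then $\ob(L)=0$.
\endproclaim

\demo{Proof} The $\epsilon_k(F_i)$ are constants, so
$\delta\epsilon_k(F_i,F_j)=-\epsilon_k(\{F_i,F_j\})$. An element of $I$ lies in
$I^2$ exactly when every $\epsilon_k$ kills it. This proves the first statement,
and shows that $\ob(L)=0$ if such generators exist.

Conversely, if $\ob(L)=0$ then by Nakayama's lemma $N$ has a basis of cocycles.
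The dual basis of $I/I^2$ lifts to generators of $I$.
\enddemo

\para{1.2} Give the coordinates non-negative integer weights, such that the
bracket lowers weight by $d$. Weight zero is allowed. Suppose that each $f_i$ is
homogeneous, of weight $d_i>0$. Then the homogeneous components of an element of
$I$ lie in $I$.

The component of degree $k$ of $\epsilon\in N$ sends $f_i$ to the part of
$\epsilon(f_i)$ of weight $d_i+k$. The components of a cocycle are cocycles. If
$\epsilon(f_i)(0)=\delta_{ij}$ for all $i$, then the same is true of the
component of $\epsilon$ of degree $-d_j$. Hence $\ob(L)=0$ if and only if, for
each $j$, there is a cocycle $\epsilon_j$ of degree $-d_j$ with
$\epsilon_j(f_i)(0)=\delta_{ij}$.

\proclaim{Proposition} Suppose that $d_i+d_j-d<2\min_k d_k$ for all $i\neq j$.
Then $L$ is integrable if and only if $\ob(L)=0$.
\endproclaim

\demo{Proof} One implication is lemma 1.1. For the other, take $\epsilon_j$ as
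above, and lift $\epsilon_j(f_i)$ to an element $M_{ij}\in\CO$ of weight
$d_i-d_j$. The matrix $M$ is the identity at the origin, and its determinant has
weight zero. So $M$ is invertible, and $(M^{-1})_{ij}$ has weight $d_i-d_j$.

The elements $F_i=\sum_j(M^{-1})_{ij}f_j$ generate $I$, have weights $d_i$, and
are dual to the $\epsilon_j$. By lemma 1.1, $\{F_i,F_j\}\in I^2$. This bracket
has weight $d_i+d_j-d$, while $I^2$ is zero in weights below $2\min_k d_k$. So
the bracket vanishes.\footnote{Bouaziz and Grojnowski \cite{BG, 3.3} exclude
quadratic terms by a degree count of the same kind, for Lagrangian fibrations of
shifted symplectic dg-schemes.}
\enddemo

\para{1.3} Adjoin a conjugate pair of coordinates $q,p$. Let $\tilde\CO$ be the
new local ring, and let $\tilde L=L\times\{p=0\}$, with ideal
$\tilde I=(p)+I\tilde\CO$. The rank of the equations and the dimension of each
rank locus both go up by one. So $\tilde L$ is pyramidal if and only if $L$ is.

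\proclaim{Lemma} $\tilde L$ is integrable if and only if $L$ is.
\endproclaim

\demo{Proof} If $L$ is integrable, add $p$ to a set of commuting generators.

Conversely, let $F_0,\dots,F_n$ be commuting generators of $\tilde I$. As
$p\in\tilde I$, we may assume $\partial F_0/\partial p\neq0$ at the origin. Then
$F_0$ is a unit times $\pi=p-\theta$, where $\theta$ does not involve $p$. Note
that $\theta\in\tilde I$, and so $\theta|_{q=0}\in I$.

For $j\geq1$ write $F_j=G_j+c_j\pi$, where $G_j$ does not involve $p$. The
equation $\{F_0,F_j\}=0$ gives $\{\pi,G_j\}\in(\pi)$. Then $\{F_i,F_j\}=0$ gives
$\{G_i,G_j\}\in(\pi)$. This last bracket does not involve $p$, so it is zero. In
it $q$ is only a parameter, so the functions $G_j|_{q=0}$ commute.

Finally, the map $\tilde\CO\to\CO$ with $q\mapsto0$ and
$p\mapsto\theta|_{q=0}$ sends $\tilde I$ onto $I$. It sends $F_0$ to $0$ and
$F_j$ to $G_j|_{q=0}$. So these functions generate $I$.
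\enddemo

\head 2. Two surfaces \endhead

\para{2.1} Put
$$ f=xy+3sz,\qquad g=sy+x^2. $$
Then $\{f,g\}=2g$. Let $L_1$ be defined by $f$ and $g$.

\proclaim{Proposition} $L_1$ is a pyramidal Lagrangian complete intersection,
and is not integrable.
\endproclaim

\demo{Proof} Where $s\neq0$ the equations say $y=-x^2/s$ and $z=x^3/(3s^2)$, and
define a smooth surface. Where $s=0$ their zero set is the plane $s=x=0$. Along
this plane $df=y\,dx+3z\,ds$ and $dg=y\,ds$, which are independent for $y\neq0$.
So $L_1$ is a reduced surface, and its singular locus has dimension at most one.
As $df$ vanishes only at the origin, $L_1$ is pyramidal.

Both $df$ and $dg$ vanish at the origin. Evaluating (1) there gives
$2\psi(0)=0$ for every cocycle. So $\ob(L_1)\neq0$.
\enddemo

\remark{Remark} The two components are the cones over a twisted cubic and over
one of its tangent lines. It is classical that the twisted cubic is Legendrian,
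and that the quadrics through it span a copy of $\frak{sl}_2$; see \cite{LM}. Our
$f,g$ span a Borel subalgebra.
\endremark

\para{2.2} The surface $L_1$ is reducible, and it fails to be integrable because
the Lie algebra $I/\fm I$ is not abelian. The next example has neither feature.
Put
$$ \gather
f=yz-x^3,\qquad h=xy-4sz,\\
G=y^4-12sx^2y^2+48s^2xyz-64s^3z^2.
\endgather $$
Then $X_f=z\partial_x+3x^2\partial_y+y\partial_s$, and
$$ X_fz=0,\qquad X_fh=-3f,\qquad zG=h^3+y^3f. $$
Applying $X_f$ to the last identity gives $zX_fG=9(x^2y^2-h^2)f$. So if
$g=G-z^3$, then
$$ \{f,g\}=72\,(sxy-2s^2z)\,f. \tag 2 $$
Let $L_2$ be defined by $f$ and $g$. Both lie in $\fm^2$, and (2) shows that
$I/\fm I$ is abelian.

Give $s,x,y,z$ the weights $4,7,9,12$. Then $f$ has weight $21$, $g$ has weight
$36$, and the bracket lowers weight by $16$.

\proclaim{Proposition} $L_2$ is an analytically irreducible Lagrangian complete
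intersection, and is not integrable.
\endproclaim

\demo{Proof} If $z=f=g=0$ then $x=0$, and then $y=0$. So the affine scheme
$f=g=0$ meets $z=0$ only in the $s$-axis.

On $\{f=0,\ z\neq0\}$ the functions $x,z,h$ are coordinates, and $zg=h^3-z^4$.
So the part of our scheme where $z\neq0$ is the product of the $x$-line with the
curve $(z,h)=(t^3,t^4)$, $t\neq0$. This is a smooth irreducible surface.

It follows that $\bc[x,y,s,z]/(f,g)$ is a two dimensional complete intersection
and a domain. It is positively graded, so its completion at the origin is also a
domain, as one sees from terms of lowest weight. By (2), $L_2$ is Lagrangian.

Suppose $\ob(L_2)=0$. By 1.2 there is a cocycle $(\phi,\psi)$ with $\phi=1$ and
$\psi$ of weight $15$. The only monomial of weight $15$ is $s^2x$, so
$\psi=cs^2x$ for a constant $c$. Both sides of (1) have weight $20$, and $I$ is
zero in this weight. So
$$ c\,(2sxy+s^2z)=72\,sxy-144\,s^2z. $$
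This requires both $c=36$ and $c=-144$, a contradiction.
\enddemo

\head 3. A family from Loewner's equation \endhead

In 3.1--3.4 we give $s,x,y,z$ the weights $0,1,1,2$. The bracket lowers weight
by $2$.

\para{3.1} Fix a holomorphic germ $b(s)$. Let $a_1(s),\dots,a_6(s)$ be
solutions of
$$ a'=2/a+2b \tag 3 $$
whose values at $s=0$ are distinct and non-zero.\footnote{If $\xi'=-2b$ and
$A=a+\xi$, this is the chordal Loewner equation $A'=2/(A-\xi)$, with driving
function $\xi$.} Let $\Lambda_i$ be the graph of the differential of
$a_i(s)x^2/2$, and put $L=\Lambda_1\cup\dots\cup\Lambda_6$.

It is convenient to replace the coordinate $z$ by $w=z-bx^2$. By (3),
$$ \Lambda_i=\{\,y=a_ix,\ w=x^2/a_i\,\}. $$
Write $P=\prod_i(a-a_i(s))=\sum_kp_k(s)a^k$, so $p_0$ is a unit. Put
$$ \gather
f=yw-x^3,\\
g=p_0w^2+p_1wx^2+p_2x^4+p_3x^3y+p_4x^2y^2+p_5xy^3+y^4.
\endgather $$
These have weights $3$ and $4$.

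\proclaim{Lemma} $L$ is a Lagrangian complete intersection with ideal $(f,g)$.
It is not pyramidal.
\endproclaim

\demo{Proof} If $x=f=g=0$, then $yw=0$ and $p_0w^2+y^4=0$, so $y=w=0$. Thus the
scheme $f=g=0$ meets $x=0$ only in the $s$-axis.

On $\{f=0,\ x\neq0\}$ we have coordinates $x$, $s$ and $a=y/x\neq0$. Here
$w=x^2/a$ and
$$ g=x^4P/a^2. \tag 4 $$
So $g$ vanishes there exactly on the $\Lambda_i$, and to order one. Hence $(f,g)$
is the reduced ideal of $L$. It is closed under the bracket because the
$\Lambda_i$ are Lagrangian.

Both $f$ and $g$ lie in $(x,y,z)^2$. So $df$ and $dg$ vanish along the whole
$s$-axis, and $L$ is not pyramidal.
\enddemo

\para{3.2} Put $\nu(s)=2b+\sum_i1/a_i$.

\proclaim{Lemma} We have $\{f,g\}=Uf+Vg$, where
$$ U=p_0'w+(p_1'+3p_3)x^2+2p_4xy+p_5y^2,\qquad V=-2\nu x. $$
\endproclaim

\demo{Proof} In the coordinates $x,y,s,w$,
$$ X_f=w\partial_x+(3x^2+2bxy)\partial_y+y\partial_s-2bxw\partial_w. \tag 5 $$
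On $\{f=0,\ x\neq0\}$ this gives $X_fx=x^2/a$, $X_fs=ax$ and $X_fa=2x(1+ab)$.
Using (3), we get
$$ X_f\log(a-a_i)=-2x/a_i,\qquad X_f\log(x^4/a^2)=-4bx. $$
By (4), $X_fg=Vg$ on this set. As $f$ is irreducible, $X_fg-Vg=Uf$ for some $U$
of weight $2$.

To find $U$, compare the monomials divisible by $yw$. There are none in $Vg$ or
in $Ux^3$. So $Uyw$ is the sum of such terms in $X_fg$, and (5) gives the stated
formula.
\enddemo

\para{3.3} We can now decide which of these surfaces are integrable.

\proclaim{Proposition} $L$ is integrable if and only if both of the following
hold.

i) The function $\nu$ is identically zero.

ii) There are germs $r(s),\lambda(s),\mu(s)$, with $r(0)=1$, such that
$$ \gather
\lambda=2p_0r'+p_0'r,\qquad 3\mu=(p_1r)'+3p_3r,\\
\lambda'+2b\mu=2p_4r,\qquad \mu'=p_5r.
\endgather $$
\endproclaim

\demo{Proof} Since $3+4-2<2\cdot3$, proposition 1.2 applies. So $L$ is
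integrable if and only if it has cocycles of degrees $-4$ and $-3$ of the form
$$ (0,\rho(s)),\qquad (r(s),\ \lambda(s)x+\mu(s)y),\qquad \rho(0)=r(0)=1. $$
For these, equation (1) has weight $1$ and $2$ respectively. As $I$ is zero in
these weights, it is an equality in $\CO$.

For the first pair it reads $\rho'y=-2\nu\rho x$. This has a solution with
$\rho(0)=1$ exactly when $\nu=0$.

Assume $\nu=0$, so $V=0$. For the second pair, (1) reads
$$ \lambda w+\mu(3x^2+2bxy)+\lambda'xy+\mu'y^2-r'(2p_0w+p_1x^2)=Ur. $$
The coefficients of $w$, $x^2$, $xy$ and $y^2$ give the four equations of (ii).
\enddemo

\proclaim{Corollary} For given initial values $a_1(0),\dots,a_6(0)$, there is at
most one germ $b$ for which $L$ is integrable.
\endproclaim

\demo{Proof} If $\nu=0$, then (3) becomes the autonomous system
$a_i'=2/a_i-\sum_j1/a_j$. This determines the $a_i$, and hence
$b=-\frac12\sum_j1/a_j$.
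\enddemo

\para{3.4} Choose distinct non-zero constants $c_1,c_2,c_3$, and take $b=0$. The
six functions $\pm\sqrt{4s+c_j}$ solve (3). Call the resulting surface $L_3$.

Put $Q(s)=-\prod_j(4s+c_j)$. Then $P=Q(s-a^2/4)$. So $p_1=p_3=p_5=0$, and
$$ f=yz-x^3,\qquad g=Qz^2-\frac{Q'}4x^4+\frac{Q''}{32}x^2y^2+y^4. $$
As $Q(0)\neq0$, the linear differential equation
$$ 32Qr''+48Q'r'+15Q''r=0 \tag 6 $$
has a holomorphic solution with $r(0)=1$ and $r'(0)=0$.

\proclaim{Proposition} i) The functions
$$ F_1=f/r,\qquad F_2=g-(2Qr'+Q'r)\,xF_1 $$
commute and generate the ideal of $L_3$.

ii) The space $H^1(L_3)$ is infinite dimensional.
\endproclaim

\demo{Proof} (i) The slopes come in opposite pairs, so $\nu=0$. Take $\mu=0$ and
$\lambda=2Qr'+Q'r$ in proposition 3.3. The only equation left is
$\lambda'=Q''r/16$, which is (6). The generators dual to the cocycles
$(r,\lambda x)$ and $(0,1)$ are $F_1$ and $F_2$. They commute by the proof of
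proposition 1.2.

(ii) Let $\beta(s)$ be any holomorphic germ. Apply 3.1 with $b=t\beta$, keeping
the initial slopes fixed, and write a dot for $d/dt$ at $t=0$. Differentiating
$\{f,g\}=Uf+Vg$ shows that $(\dot f,\dot g)$ is a cocycle. It has degree $0$ and
depends linearly on $\beta$. We show that it is a coboundary only if $\beta=0$.

From $(a_i^2)'=4+4t\beta a_i$ we get
$$ a_i\dot a_i=2J_i,\qquad\text{where}\quad J_i=\int_0^s\beta a_i\,ds. $$
Put $S_i=\dot a_ix^2/2$. Differentiating the identities $f=g=0$ on the moving
sheet $\Lambda_i$ gives $\dot f=\{S_i,f\}$ and $\dot g=\{S_i,g\}$ on
$\Lambda_i$.

Suppose that $\dot f\equiv\{H,f\}$ and $\dot g\equiv\{H,g\}$ modulo $I$. We may
take $H$ of weight $2$, so
$$ H=\alpha_0z+\alpha_1x^2+\alpha_2xy+\alpha_3y^2, $$
where the $\alpha_k$ are functions of $s$. The fields $X_f,X_g$ span the tangent
plane of $\Lambda_i$ at its general point, and they kill $H-S_i$ there. So
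$H-S_i$ is constant on $\Lambda_i$. It vanishes at $x=0$, so it is zero. That is,
$$ J_i=\alpha_0+\alpha_1a_i+\alpha_2a_i^2+\alpha_3a_i^3. $$
Replacing $a_i$ by $-a_i$ changes the sign of $J_i$. So in fact
$J_i=\alpha_1a_i+\alpha_3a_i^3$.

Differentiate this, using $a_i'=2/a_i$, and multiply by $a_i$. We get
$$ \alpha_3'a_i^4+(\alpha_1'+6\alpha_3-\beta)a_i^2+2\alpha_1=0. $$
This holds for three distinct values of $a_i^2$, so all three coefficients
vanish. Hence $\alpha_1=0$, $\alpha_3$ is constant, and $\beta=6\alpha_3$.
Finally $J_i(0)=0$ forces $\alpha_3=0$.
\enddemo

\para{3.5} Taken together, these examples give the following.

\proclaim{Theorem} Let $n\geq2$.

i) There is a pyramidal Lagrangian complete intersection in $\bc^{2n}$ whose
ideal has no Poisson commuting generators, either convergent or formal. There is
also an analytically irreducible one. Both are defined over $\bold Q$.

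ii) There is an integrable system $(\bc^{2n},0)\to(\bc^n,0)$ whose special fibre
is reduced of dimension $n$ and is not pyramidal.

iii) This fibre is the member $t=0$ of a flat family of Lagrangian complete
intersections, whose members with $t\neq0$ are not integrable at the origin. For
$n=2$, its space of first order Lagrangian deformations modulo Hamiltonian ones
is infinite dimensional.
\endproclaim

\demo{Proof} By 1.3 we may multiply by a linear Lagrangian, so it is enough to
take $n=2$. Part (i) is propositions 2.1 and 2.2. Part (ii) is lemma 3.1 and
proposition 3.4(i).

For (iii), apply 3.1 with $b$ equal to the constant $t$ and with the initial
slopes of $L_3$. This is a family of complete intersections of constant
dimension, so it is flat. We have $\nu(0)=2t$, so by proposition 3.3 no member
with $t\neq0$ is integrable. The last statement is proposition 3.4(ii).
\enddemo

\remark{Remark} The theorem also holds for real analytic germs. Take the $c_j$
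positive and $t$ real. Then all our equations are real, and every irreducible
component of every example has smooth real points arbitrarily near the origin.
So the equations generate the ideal of the real locus. In (i) one cannot find
commuting generators even in the ideal of $C^\infty$ germs generated by the
equations, as their Taylor series would be commuting formal generators.
\endremark

\para{3.6} We leave two further questions open. We do not know whether
$\ob(L)=0$ implies integrability outside the range of proposition 1.2.

Nor do we know whether every Lagrangian complete intersection is the support of
a possibly non-reduced fibre of an integrable system. This is a strictly weaker
property than integrability. In the notation of 2.1, $g$ commutes with the
Casimir $f^2-4g(y^2-3xz)$, and together they generate the ideal $(g,f^2)$, which
is supported on $L_1$.

\Refs
\widestnumber\key{SvS2}

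\ref\key BG \by E. Bouaziz and I. Grojnowski
\paper A $d$-shifted Darboux theorem \paperinfo arXiv preprint, 2013 \endref

\ref\key CdV \by Y. Colin de Verdi\`ere
\paper Singular Lagrangian manifolds and semiclassical analysis
\jour Duke Math. J. \vol 116 \yr 2003 \pages 263--298 \endref

\ref\key G1 \by M. D. Garay
\paper A rigidity theorem for Lagrangian deformations
\paperinfo arXiv:math/0305394 \endref

\ref\key G2 \by M. D. Garay
\paper Analytic geometry and semi-classical analysis
\paperinfo arXiv:0705.2950 \endref

\ref\key G3 \by M. D. Garay
\paper Degenerations of invariant Lagrangian manifolds
\paperinfo arXiv:1309.4028 \endref

\ref\key LM \by J. M. Landsberg and L. Manivel
\paper Legendrian varieties \paperinfo arXiv:math/0407279 \endref

\ref\key SvS1 \by C. Sevenheck and D. van Straten
\paper Deformation of singular Lagrangian subvarieties
\paperinfo arXiv:math/0002083 \endref

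\ref\key SvS2 \by C. Sevenheck and D. van Straten
\paper Rigid and complete intersection Lagrangian singularities
\paperinfo arXiv:math/0311503 \endref

\endRefs
\enddocument
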